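\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\bfx}{{\mathbf x}}
\newcommand{\bfb}{{\mathbf b}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Norm}{N}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{On Power Integral Bases in Pencils of Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R_t$ be a family of orders of degree $n\geq 3$ depending polynomially on an integer $t$. We consider two problems:
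\begin{itemize}
\item[(A)] For large $|t|$, find all $\beta$ such that $\Z[\beta]=R_t$.
\item[(B)] For distinct integers $a_1,\ldots,a_{n-1}$ and large $|t|$, solve the Thue equation $(x-ty)\prod_i(x-a_iy)\pm y^n=\pm1$.
\end{itemize}
We solve (A) for every family that splits completely at infinity, whatever its degree, Galois group and units. Once $|t|$ exceeds an effectively computable power of the height of the family, every $\beta$ comes, up to translation, from a finite computable list of generators over $\Q[T]$. As an application we list all power integral bases in many families of Ankeny--Brauer--Chowla orders of each degree $n\geq5$. We also show that (B) has only the trivial solutions, apart from known exceptional families of degree $3$ and $4$. Halter-Koch, Lettl, Peth\H{o} and Tichy had obtained this under the Lang--Waldschmidt conjecture and a hypothesis on the units.
\end{abstract}

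\maketitle

\section{Introduction}\label{sec:intro}
All rings in this paper are commutative with $1$. An \emph{order} of degree $n$ is a reduced ring that is free of rank $n$ over $\Z$; the main examples are orders in number fields. The \emph{index} of an element $\beta$ is the index of the subring $\Z[\beta]$, and $\beta$ is a \emph{generator} if its index is $1$. The generators $\pm\beta+a$ with $a\in\Z$ are called \emph{equivalent} to $\beta$. Finding the generators of an order amounts to solving its index form equation, which has $n-1$ unknowns.

When a diophantine equation depends on an integer parameter $t$, one hopes that for large $|t|$ its solutions are specializations of solutions in polynomials. The following is known for index form equations and their relatives.
\begin{itemize}
\item[(i)] Gy\H{o}ry \cite{Gyory} proved that an order has finitely many classes of generators and that they can be found effectively. In a family, the bounds obtained from Baker's method are exponential in a power of $|t|$ (see \cite{EG}).
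\item[(ii)] The generators have been determined in many individual families of small degree or special structure, such as Emma Lehmer's cyclic quintics \cite{GaalPohst}. Ga\'al's book \cite{Gaal} gives an account.
\item[(iii)] Families of Thue equations of arbitrary degree were studied by Thomas \cite{Thomas} and Heuberger \cite{Heuberger}. Halter-Koch, Lettl, Peth\H{o} and Tichy \cite{HLPT} solved the family in Problem (B) for large $|t|$, assuming the Lang--Waldschmidt conjecture and a bound for the index of a group of units.
\item[(iv)] Amoroso, Masser and Zannier proved specialization theorems \cite{AMZ1} and polynomial bounds \cite{AMZ2} for pencils of norm form equations, building on \cite{AMZ0}. They need the units of the generic member to specialize to a subgroup of finite index.
\end{itemize}
The methods in (iii) and (iv) depend on knowing almost all the relevant units in advance. For an index form equation with Galois group $S_n$, these units lie in a field of degree $n(n-1)$, and in general no such description of them is available. We know of no previous specialization theorem for index form equations of arbitrary degree. The one below makes no assumption on units.

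\begin{definition}\label{def:pencil}
Let $n\geq3$ and $e\geq1$ be integers and let $H\geq2$ be real. A pencil of type $(n,e,H)$ is a $\Z[T]$-algebra $R$ with a basis $\omega_0=1,\omega_1,\ldots,\omega_{n-1}$ whose structure constants have degree at most $e$ and coefficients of absolute value at most $H$. It is split if there are $n$ distinct $\Z[T]$-algebra homomorphisms
$$\sigma_1,\ldots,\sigma_n:\ R\longrightarrow\Q((1/T)).$$
For $t\in\Z$, put $R_t:=R/(T-t)R$.
\end{definition}

\begin{remark}\label{rem:examples}
If $f\in\Z[T,X]$ is monic of degree $n$ in $X$, then $\Z[T,X]/(f)$ is split exactly when $f$ has $n$ distinct roots in $\Q((1/T))$. By Hensel's lemma this holds for $f=f_0(X)+Tf_1(X)$ whenever $f_1$ has degree $n-1$ and distinct rational roots. The polynomials defining the simplest cubic, quartic and sextic fields have this shape.
\end{remark}

Our main result is the following:
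\begin{theorem}\label{thm:main}
There are effectively computable constants $c_1$ and $c_2$, depending only on $n$ and $e$, with the following property. Let $R$ be a split pencil of type $(n,e,H)$, let $t$ be an integer with $|t|\geq H^{c_2}$, and let $\beta\in R_t$ have index at most $H$. Then there is $b=b_1\omega_1+\cdots+b_{n-1}\omega_{n-1}$ with $b_j\in\Q[T]$ such that
$$\Q[T][b]=R\otimes\Q\qquad\text{and}\qquad\beta-b(t)\in\Z.$$
The $b_j$ have degree at most $c_1$, and the numerators and denominators of their coefficients are at most $H^{c_1}$ in absolute value.
\end{theorem}

Thus a single finite computation describes the generators of $R_t$ for all large $|t|$. The theorem also gives a criterion for non-monogenicity that needs no congruence obstruction.

\begin{corollary}\label{cor:index}
Let $R$ and $t$ be as in Theorem~\ref{thm:main}. If the $\Q[T]$-algebra $R\otimes\Q$ is not generated by one element, then every element of $R_t$ has index greater than $|t|^{1/c_2}$.
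\end{corollary}
\begin{proof}
The pencil is also of type $(n,e,|t|^{1/c_2})$. Apply Theorem~\ref{thm:main} with this type.
\end{proof}

The fields defined by $\prod_i(X-a_i)\pm1$ with distinct integers $a_i$ were studied by Ankeny, Brauer and Chowla \cite{ABC}. For many of the corresponding pencils we can solve the problem over $\Q[T]$ by hand. Recall that a polynomial or a rational function is \emph{indecomposable} if it is not a composite of two of degree at least $2$.

\begin{theorem}\label{thm:ABC}
For $n\geq5$ there is an effectively computable constant $c_3=c_3(n)$ such that the following holds. Let $A\geq2$, and let $a_1,\ldots,a_{n-1}$ be distinct integers of absolute value at most $A$ such that $\prod_i(X-a_i)$ is indecomposable. Let $\lambda$ and $d$ be coprime integers and let $t$ be an integer, with
$$|\lambda d|\geq A^{c_3}\qquad\text{and}\qquad|t|\geq|\lambda d|^{c_3}.$$
Let $\alpha$ be the class of $X$ in $\Z[X]/\bigl((X-t)\prod_i(X-\lambda a_i)-d\bigr)$.
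\begin{itemize}
\item[(a)] If $d=\pm1$, then $\Z[\alpha]$ has exactly $n+1$ classes of generators, represented by
$$\alpha,\quad\frac1{\alpha-\lambda a_1},\quad\ldots,\quad\frac1{\alpha-\lambda a_{n-1}},\quad\frac1{\alpha-t}.$$
\item[(b)] If $|d|\geq2$, then every generator of $\Z[\alpha]$ is equivalent to $\alpha$.
\end{itemize}
\end{theorem}

A decomposition of $\prod_i(X-a_i)$ divides the $a_i$ into blocks with equal sums, so the hypothesis holds for $a_i=2^i$, for example. It cannot be dropped from (a); see Remark~\ref{rem:decomposable}. For Problem (B) neither this hypothesis nor the factor $\lambda$ is needed.

\begin{theorem}\label{thm:Thue}
For $n\geq3$ there is an effectively computable constant $c_4=c_4(n)$ such that the following holds. Let $A\geq2$, let $d=\pm1$, and let $a_1,\ldots,a_{n-1}$ be distinct integers of absolute value at most $A$. If $n\leq4$, assume that they do not form a set of consecutive integers. Let $t$ be an integer with $|t|\geq A^{c_4}$, and put
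$$F_t(x,y):=(x-ty)\prod_{i=1}^{n-1}(x-a_iy)-dy^n.$$
If $x,y\in\Z$ and $0<|F_t(x,y)|\leq A$, then $y=0$ or $x/y\in\{a_1,\ldots,a_{n-1},t\}$. In particular, the only solutions of $F_t(x,y)=\pm1$ are $\pm(1,0)$, $\pm(a_i,1)$ and $\pm(t,1)$.
\end{theorem}

The excluded configurations are those already singled out in \cite{HLPT}. Theorem~\ref{thm:Thue} removes both assumptions made there, and it allows the $a_i$ to grow like a power of $|t|$. For fixed $a_i$, this Thue equation can also be approached through \cite{AMZ1} or through Chudnovsky's irrationality measures for values of algebraic functions \cite{Chudnovsky}. Neither of these applies to the index form equations in Theorems~\ref{thm:main} and~\ref{thm:ABC}.

All three theorems rest on a bound for unit equations. For large $|t|$ the series $\sigma_i(\omega_j)$ converge at $T=t$, and their values generate a totally real Galois number field $K_t$.

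\begin{theorem}\label{thm:unit}
There is an effectively computable constant $c_5=c_5(n,e)$ such that the following holds. Let $R$ be a split pencil of type $(n,e,H)$ and let $t$ be an integer with $|t|\geq H^{c_5}$. If $u,v,w$ are nonzero algebraic integers of $K_t$ with $u+v+w=0$, then every conjugate of $u/w$ has absolute value at most $|t\Norm_{K_t/\Q}(uvw)|^{c_5}$.
\end{theorem}

The proof of Theorem~\ref{thm:unit} does not involve the unit group of $K_t$. Siegel's lemma gives algebraic functions whose degrees on the various branches at infinity match the sizes of the conjugates of $u,v,w$. We pair these functions and their derivatives with $(u,v)$ by the trace, and obtain integers that are too small to be nonzero. A Wronskian then shows that $u/v$ is rational. This belongs to Siegel's method for $G$-functions, as developed by Bombieri \cite{Bombieri} and Chudnovsky \cite{Chudnovsky}; Siegel's lemma, divided derivatives and Wronskians on a curve are also the tools of \cite{AMZ0}. Gy\H{o}ry's passage from a generator to unit equations among the differences of its conjugates \cite{Gyory} then bounds the generator by a power of $|t|$. Finally, lattice reduction over $\Q[T]$ lifts such a generator to the pencil.

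Section~\ref{sec:prelim} collects facts about algebraic Laurent series and index forms. Theorem~\ref{thm:unit} is proved in Section~\ref{sec:unit} and Theorem~\ref{thm:main} in Section~\ref{sec:main}. Section~\ref{sec:ABC} contains the proofs of Theorems~\ref{thm:ABC} and~\ref{thm:Thue}. We close with remarks on effectiveness and on the cases that we do not settle.

\section{Some Preliminary Results}\label{sec:prelim}
\subsection{Algebraic Laurent series}
The degree of a nonzero Laurent series in $1/T$ is the largest exponent of $T$ occurring in it. A \emph{split polynomial of type $(n,e,H)$} is a polynomial $f\in\Z[T,X]$, monic of degree $n$ in $X$ and of degree at most $e$ in $T$, with coefficients of absolute value at most $H$ and with $n$ distinct roots $\theta_1,\ldots,\theta_n\in\Q((1/T))$. Note that $\deg\theta_i\leq e$.

\emph{In Sections~\ref{sec:prelim}--\ref{sec:main}, implied constants are effectively computable and depend only on $n$ and $e$. We write $\tau=|t|$ and assume $\tau\geq H^C$, where $C$ is sufficiently large in terms of $n$ and $e$.} We use the quantitative form of Eisenstein's theorem:

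\begin{lemma}\label{lem:Eisenstein}
Let $g\in\Z[T,X]$ be monic in $X$, of total degree $O(1)$, with coefficients of absolute value at most $H^{O(1)}$. Let $\varphi=\sum_\nu\varphi_\nu T^\nu\in\Q((1/T))$ be a root of $g$. There is a positive integer $q\leq H^{O(1)}$ such that
$$q^{|\nu|+1}\varphi_\nu\in\Z\qquad\text{and}\qquad|\varphi_\nu|\leq H^{O(|\nu|+1)}\qquad\text{for all }\nu.$$
\end{lemma}
\begin{proof}
Apply \cite[Theorem~1]{Schmidt} to the power series $T^{-\deg_Tg}\varphi$ in $1/T$ and its irreducible equation. The coefficients of that equation are at most $H^{O(1)}$ by Gelfond's inequality \cite[\S1.6]{BG}.
\end{proof}

In particular $\varphi$ converges for $|T|\geq\rho$, for some $\rho$ with $2\leq\rho\leq H^{O(1)}$. For every integer $\nu_0=O(1)$ we have
\begin{equation}\label{eq:tail}
\Bigl|\varphi(t)-\sum_{\nu\geq\nu_0}\varphi_\nu t^\nu\Bigr|\leq H^{O(1)}\tau^{\nu_0-1}.
\end{equation}
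By taking characteristic polynomials, we may apply this to the powers $\theta_i^a$ with $a<n$, and to the series $\sigma_i(\omega_j)$ of a split pencil.

\subsection{Expansions at $T=t$}
Let $f$ be a split polynomial of type $(n,e,H)$. Its discriminant is a nonzero element of $\Z[T]$ of degree $O(1)$ with coefficients at most $H^{O(1)}$. Hence the discriminant $\Delta$ of $f(t,X)$ satisfies $1\leq|\Delta|\leq\tau^{O(1)}$. The roots $\alpha_i:=\theta_i(t)$ of $f(t,X)$ are real and distinct, and $|\alpha_i|\leq\tau^{O(1)}$.

\begin{lemma}\label{lem:Taylor}
For $P\in\Z[T,X]$ and $m\geq0$ there is $p_m\in\Z[X]$ such that, for every $i$, the coefficient of $(T-t)^m$ in the Taylor expansion of $P(T,\theta_i(T))$ is $\Delta^{-2m}p_m(\alpha_i)$.
\end{lemma}
\begin{proof}
Let $\alpha$ be the class of $X$ in $\mathcal O=\Z[X]/(f(t,X))$. We have $\Delta=hf_X(t,\alpha)$ for some $h\in\mathcal O$. Taylor's formula gives
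$$f(t+\Delta^2z,\alpha+\Delta y)=\Delta f_X(t,\alpha)\bigl(y+hG(z,y)\bigr),$$
where $G$ lies in the ideal $(z,y^2)$ of $\mathcal O[z,y]$. By iteration, $y=-hG(z,y)$ has a solution in $z\mathcal O[[z]]$. Since $\alpha_i$ is a simple root, the map $\alpha\mapsto\alpha_i$ sends $\alpha+\Delta y$ to $\theta_i(t+\Delta^2z)$. Now substitute in $P$.
\end{proof}

\begin{lemma}\label{lem:zero}
Let $k\geq1$. Let $S\in\Z[T,X]$ have degree $O(1)$ in $X$, degree $O(k)$ in $T$, and coefficients at most $H^{O(k)}$. If $S(T,\theta_i)\neq0$, then its order of vanishing at $T=t$ is $O(k/C)$.
\end{lemma}
\begin{proof}
The resultant $\prod_j(Y-S(T,\theta_j))$ lies in $\Z[T,Y]$ and has coefficients at most $H^{O(k)}$. Up to sign, its lowest nonzero coefficient with respect to $Y$ is the product $N(T)$ of those $S(T,\theta_j)$ that are nonzero. All the factors are holomorphic at $t$. So if $S(T,\theta_i)$ vanishes to order $\mu$, then $(T-t)^\mu$ divides $N$ in $\Z[T]$. Thus $t^\mu$ divides the lowest nonzero coefficient of $N$, and $H^{C\mu}\leq\tau^\mu\leq H^{O(k)}$.
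\end{proof}

\subsection{Index forms}\label{subsec:index}
Let $R$ be a split pencil of type $(n,e,H)$ and put $V:=\det(\sigma_i(\omega_j))$. Distinct homomorphisms are linearly independent, so $V\neq0$. Its square is the discriminant of $R$, an element of $\Z[T]$ of degree $O(1)$ with coefficients at most $H^{O(1)}$. Therefore $V(t)\neq0$, and $R_t$ is an order with $n$ real embeddings given by evaluating the $\sigma_i$ at $t$.

For $\bfx=(x_1,\ldots,x_{n-1})$ define
\begin{equation}\label{eq:index}
L_{ij}(\bfx):=\sum_{l=1}^{n-1}x_l\bigl(\sigma_i(\omega_l)-\sigma_j(\omega_l)\bigr),\qquad
I(T,\bfx):=V^{-1}\prod_{i<j}L_{ij}(\bfx).
\end{equation}
By Vandermonde's formula, $\pm I$ is the determinant expressing $1,\xi,\ldots,\xi^{n-1}$ in the given basis, where $\xi=\sum x_l\omega_l$. So $I\in\Z[T,\bfx]$. For $\bfx\in\Z^{n-1}$, the element $\xi\in R_t$ has index $|I(t,\bfx)|$ if this number is nonzero, and infinite index otherwise. For $\bfx\in\Q[T]^{n-1}$, the element $\xi$ generates $R\otimes\Q$ over $\Q[T]$ if and only if $I(T,\bfx)\in\Q^*$.

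\section{Unit equations in the fields $K_t$}\label{sec:unit}
Let $f$ be a split polynomial of type $(n,e,H)$, and define
$$\Lambda:=\Bigl\{(x_1,\ldots,x_n)\in\R^n:\ \sum_i\alpha_i^ax_i\in\Z\ \text{for every }a\geq0\Bigr\}.$$
The main step is the following:

\begin{proposition}\label{prop:key}
Let $(u_i),(v_i),(w_i)\in\Lambda$ have nonzero coordinates, with $u_i+v_i+w_i=0$ for every $i$. Put $M_i=\max\{|u_i|,|v_i|,|w_i|\}$ and $M=\max_iM_i$. Suppose that
\begin{equation}\label{eq:hyp}
M\geq\tau^C\qquad\text{and}\qquad\prod_{i=1}^n\frac{|u_iv_iw_i|}{M_i}\leq M^{-1/2}.
\end{equation}
Then $u_i/v_i\in\Q$ for some $i$.
\end{proposition}
\begin{proof}
Put $k=\lceil\log M/\log\tau\rceil$, so that $k\geq C$, and put $\ell=\lfloor k/(12n)\rfloor$. The implied constants in this proof do not depend on $C$.

\textbf{Step 1: the weights.} For each $i$, choose two of the three forms $Y$, $Z$, $Y+Z$ by omitting one whose value at $(u_i,v_i)$ has absolute value $M_i$. Call them $E_{i1}$ and $E_{i2}$, and put
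$$y_{ij}=E_{ij}(u_i,v_i),\qquad g_{ij}=\min\Bigl\{\Bigl\lfloor-\frac{\log|y_{ij}|}{\log\tau}\Bigr\rfloor,\,2nk\Bigr\}.$$
Then $|y_{ij}|\leq\tau^{-g_{ij}}$ and $-k\leq g_{ij}\leq2nk$. If some $g_{ij}$ equals $2nk$, the sum of all the $g_{ij}$ is at least $2nk-(2n-1)k=k$. Otherwise \eqref{eq:hyp} shows that it is at least $(k-1)/2-2n$. As $k$ is large, in both cases
\begin{equation}\label{eq:sum}
\sum_{i,j}g_{ij}\geq k/3.
\end{equation}

\textbf{Step 2: the auxiliary functions.} Consider $P,Q\in\Z[T,X]$ of degree less than $2nk$ in $T$ and less than $n$ in $X$. They have $4n^2k$ coefficients in all. Write $P_i=P(T,\theta_i)$ and $Q_i=Q(T,\theta_i)$, and define $G_{i1},G_{i2}$ by
$$P_iY+Q_iZ=G_{i1}E_{i1}(Y,Z)+G_{i2}E_{i2}(Y,Z).$$
Each $G_{ij}$ is one of $P_i$, $Q_i$, $\pm(P_i-Q_i)$, so its degree is less than $2nk+ne$. We require
\begin{equation}\label{eq:degree}
\deg G_{ij}\leq g_{ij}-\ell\qquad\text{for all }i,j.
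\end{equation}
Since $f$ is split, these are linear equations with \emph{rational} coefficients. By \eqref{eq:sum}, their number is at most
$$\sum_{i,j}(2nk+ne-g_{ij}+\ell)\leq4n^2k+2n^2e-\frac k3+\frac k6\leq4n^2k-\frac k7.$$
They involve only the coefficients of $T^\nu$ in $\theta_i^a$ with $|\nu|=O(k)$. By Lemma~\ref{lem:Eisenstein}, we can clear denominators and obtain integer coefficients at most $H^{O(k)}$. Siegel's lemma \cite[Lemma~2.9.1]{BG} says that $N'$ homogeneous linear equations in $N>N'$ unknowns, with integer coefficients bounded by $W\geq1$, have a nonzero integer solution bounded by $(NW)^{N'/(N-N')}$. Here the exponent is at most $28n^2$. So \eqref{eq:degree} has a solution $(P,Q)\neq(0,0)$ with coefficients at most $H^{O(k)}$.

\textbf{Step 3: vanishing at $t$.} By \eqref{eq:degree}, the function $T^{\ell-g_{ij}}G_{ij}$ is holomorphic for $|T|\geq\rho$, including at infinity. On the circle $|T|=\rho$ it is at most $H^{O(k)}$, and by the maximum principle the same bound holds outside the circle. Hence the functions
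$$\Psi_i:=u_iP_i+v_iQ_i=y_{i1}G_{i1}+y_{i2}G_{i2}$$
are at most $H^{O(k)}\tau^{-\ell}$ on the circle $|T-t|=1$. By Cauchy's inequality, so is every Taylor coefficient $\psi_{im}$ of $\Psi_i$ at $t$.

Choose $\kappa=O(1)$ with $\kappa\geq1$ and $\Delta^2\leq\tau^\kappa$, and put $m_0=\lfloor\ell/(2\kappa)\rfloor$. Then $m_0\gg k$. For $0\leq a<n$ and $0\leq m\leq m_0$, the number
$$\Delta^{2m}\sum_{i=1}^n\alpha_i^a\psi_{im}$$
is an integer, by Lemma~\ref{lem:Taylor} and the definition of $\Lambda$. Its absolute value is at most $H^{O(k)}\tau^{O(1)-\ell/2}$. This is less than $1$, because $k\geq C$ and $\tau\geq H^C$. So all these numbers vanish. The $\alpha_i$ are distinct, hence $\psi_{im}=0$ for every $i$ and every $m\leq m_0$.

\textbf{Step 4: the Wronskian.} Since $P$ and $Q$ have degree less than $n$ in $X$, there is an $i$ with $(P_i,Q_i)\neq(0,0)$. Put $W_i=P_iQ_i'-P_i'Q_i$. The identity $v_iW_i=P_i\Psi_i'-P_i'\Psi_i$ shows that $W_i$ vanishes at $t$ to order at least $m_0$. On the other hand $f_X(T,\theta_i)W_i=S(T,\theta_i)$, where
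$$S=P(Q_Tf_X-Q_Xf_T)-Q(P_Tf_X-P_Xf_T).$$
For large $C$ the bound in Lemma~\ref{lem:zero} is less than $m_0$, so $W_i=0$.

By the same lemma, neither $P_i$ nor $Q_i$ can vanish to order $m_0$ unless it is zero. If $P_i=0$, then $\Psi_i=v_iQ_i$ contradicts this. So $P_i\neq0$, and $W_i=0$ gives $Q_i=rP_i$ with $r\in\Q$. Then $\Psi_i=(u_i+rv_i)P_i$, which forces $u_i+rv_i=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unit}]
Choose $\theta=\sum z_j\omega_j$ with integers $z_j=O(1)$ such that the series $\theta_i=\sigma_i(\theta)$ are distinct. This is possible because we only have to avoid $O(1)$ proper subspaces. The characteristic polynomial of $\theta$ is split of type $(n,O(1),H^{O(1)})$. So the $\alpha_i=\theta_i(t)$ are distinct, $\theta$ generates $R_t\otimes\Q$, and $K_t=\Q(\alpha_1,\ldots,\alpha_n)$. We view $\Gamma=\Gal(K_t/\Q)$ as a subgroup of $S_n$.

In the same way, choose integers $z_i'=O(1)$ such that the $n!$ series $\Theta_\pi=\sum_iz_i'\theta_{\pi(i)}$, for $\pi\in S_n$, are distinct. We will apply Proposition~\ref{prop:key} to $\prod_\pi(X-\Theta_\pi)$, which is split of type $(n!,O(1),H^{O(1)})$. Fix representatives $\pi_0$ of the cosets $\Gamma\pi_0$. For an algebraic integer $x\in K_t$, define $x_\pi=\gamma(x)$ when $\pi=\gamma\pi_0$ with $\gamma\in\Gamma$. Then
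$$\sum_\pi\Theta_\pi(t)^ax_\pi=\sum_{\pi_0}\Tr_{K_t/\Q}\bigl(\Theta_{\pi_0}(t)^ax\bigr)\in\Z,$$
so $(x_\pi)\in\Lambda$.

Let $N=|\Norm_{K_t/\Q}(uvw)|$. Multiply $u,v,w$ by the algebraic integer $\Norm_{K_t/\Q}(w)/w$. This does not change $u/w$. Now $w$ is a nonzero rational integer and $\prod_\pi|u_\pi v_\pi w_\pi|\leq N^{O(1)}$. Define $M_\pi$ and $M$ as in Proposition~\ref{prop:key}. Every $M_\pi$ is at least $1$, so the product in \eqref{eq:hyp} is at most $N^{O(1)}/M$.

If \eqref{eq:hyp} fails, then $M\leq(\tau N)^{O(1)}$. If it holds, then $u/v\in\Q$. In that case $u,v,w$ are all rational integers, and $M\leq|uvw|\leq N^{O(1)}$. The conjugates of $u/w$ are bounded by $M$, so the theorem follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}
\subsection{Notation and a polynomial bound}
Fix a split pencil $R$ of type $(n,e,H)$. In view of Theorem~\ref{thm:Thue}, we treat two forms at once. Each has the shape
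$$F(T,\bfx)=V^{-1}L_1(\bfx)\cdots L_s(\bfx)\in\Z[T,x_1,\ldots,x_r].$$
\begin{itemize}
\item[(I)] $F$ is the index form, with $r=n-1$ and with $V$ and the linear forms as in \eqref{eq:index}.
\item[(II)] $R=\Z[T,X]/(f)$ with the basis $1,X,\ldots,X^{n-1}$. Here $r=2$, $V=1$ and $L_i=x_1-\theta_ix_2$, where $\theta_i=\sigma_i(X)$.
\end{itemize}
We write $L_j(t,\bfx)$ for the value at $T=t$. Put $\delta=\deg V$. Since $V^2\in\Z[T]$, we have $\delta\geq0$, the leading coefficient of $V$ is at most $H^{O(1)}$, and
\begin{equation}\label{eq:V}
\tfrac12\tau^\delta\leq|V(t)|\leq H^{O(1)}\tau^\delta.
\end{equation}
In case (I), the forms $L_{12},\ldots,L_{1n}$ have determinant $\pm V$. In case (II), the forms $L_1,L_2$ have determinant $\theta_1-\theta_2$. In both cases this determinant is nonzero at $t$ and has degree at least $-O(1)$. Cramer's rule gives
\begin{equation}\label{eq:lower}
\max_j\deg L_j(\xi)\geq-O(1)\qquad\text{for every nonzero }\xi\in\Q[T]^r.
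\end{equation}

\begin{lemma}\label{lem:bound}
If $\bfx\in\Z^r$ and $0<|F(t,\bfx)|\leq H$, then $\tau^{-O(1)}\leq|L_j(t,\bfx)|\leq\tau^{O(1)}$ for every $j$. In particular there are only finitely many such $\bfx$.
\end{lemma}
\begin{proof}
The numbers $L_j(t,\bfx)$ are algebraic integers of $K_t$. The square of their product is a rational integer between $1$ and $\tau^{O(1)}$. So their norms are at most $\tau^{O(1)}$, and it suffices to bound all their ratios by $\tau^{O(1)}$.

In case (I), these numbers are the differences $\beta_i-\beta_j$ of the images of $\sum x_l\omega_l$ in $\R$. Apply Theorem~\ref{thm:unit} to
$$(\beta_i-\beta_j)+(\beta_j-\beta_l)+(\beta_l-\beta_i)=0.$$
This bounds the ratio of two differences with a common index. Any other ratio is a product of two such ratios.

In case (II), put $\eta_i=x_1-\alpha_ix_2$ and apply Theorem~\ref{thm:unit} to Siegel's identity
$$(\alpha_j-\alpha_l)\eta_i+(\alpha_l-\alpha_i)\eta_j+(\alpha_i-\alpha_j)\eta_l=0.$$
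This suffices, since the differences $\alpha_i-\alpha_j$ and their norms lie between $\tau^{-O(1)}$ and $\tau^{O(1)}$ in absolute value.
\end{proof}

\subsection{Lifting the solutions}
By Section~\ref{subsec:index}, Theorem~\ref{thm:main} is case (I) of the following:

\begin{proposition}\label{prop:lift}
Let $\bfx\in\Z^r$ satisfy $0<|F(t,\bfx)|\leq H$. There is $\bfb\in\Q[T]^r$ such that $\bfb(t)=\bfx$ and $F(T,\bfb)$ is constant. Its entries have degree $O(1)$, and their coefficients have numerators and denominators at most $H^{O(1)}$.
\end{proposition}
\begin{proof}
Replacing $T$ by $-T$ if necessary, we assume $t=\tau>0$. The implied constants below, like those in Lemma~\ref{lem:bound}, remain valid when $C$ is increased.

\textbf{Step 1: rational weights.} Write $|L_j(t,\bfx)|=\tau^{\gamma_j}$. Lemma~\ref{lem:bound} gives $\gamma_j=O(1)$, and \eqref{eq:V} gives $\sum_j\gamma_j=\delta+O(1/C)$. By Dirichlet's theorem there are a positive integer $q\leq(4s)^s$ and numbers $g_j\in q^{-1}\Z$ with $|\gamma_j-g_j|\leq1/(4sq)$. For large $C$, the numbers $\sum g_j$ and $\delta$ differ by less than $1/q$. Hence
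\begin{equation}\label{eq:balanced}
\sum_jg_j=\delta.
\end{equation}

\textbf{Step 2: a reduced basis.} We use the standard reduction of lattices over a polynomial ring (compare \cite{Lenstra}). For nonzero $\xi\in\Q[T]^r$ put
$$\mu(\xi)=\max_j\bigl(\deg L_j(\xi)-g_j\bigr)\in q^{-1}\Z.$$
Let $\ell(\xi)\in\Q^s\setminus\{0\}$ be the vector whose $j$th entry $\ell_j(\xi)$ is the coefficient of $T^{\mu(\xi)+g_j}$ in $L_j(\xi)$. This entry is zero when the exponent is not an integer. We claim that there are $\xi_1,\ldots,\xi_r\in\Z[T]^r$, of degree $O(1)$ and with coefficients at most $H^{O(1)}$, such that $\det(\xi_1,\ldots,\xi_r)$ is a nonzero integer and the $\ell(\xi_a)$ are linearly independent.

Start with the standard basis, and write $\mu_a=\mu(\xi_a)$. By Lemma~\ref{lem:Eisenstein}, the entries of the $\ell(\xi_a)$ have numerators and denominators at most $H^{O(1)}$. Suppose that these vectors are dependent. Two of them have disjoint supports unless the corresponding $\mu_a$ are congruent modulo $1$. So there is a nontrivial relation $\sum z_a\ell(\xi_a)=0$, with integers $|z_a|\leq H^{O(1)}$, in which all $\mu_a$ with $z_a\neq0$ are congruent modulo $1$. Among these indices choose $a_0$ with $\mu_{a_0}$ maximal, and replace $\xi_{a_0}$ by
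$$\sum_{z_a\neq0}z_aT^{\mu_{a_0}-\mu_a}\xi_a.$$
This multiplies the determinant by $z_{a_0}$ and lowers $\mu_{a_0}$ by at least $1/q$. By \eqref{eq:lower}, the process stops after $O(1)$ steps. The degrees therefore remain $O(1)$ and the coefficients remain at most $H^{O(1)}$. This proves the claim.

\textbf{Step 3: the lift.} Write $\bfx=\sum_ay_a\xi_a(t)$. The $y_a$ are rational, and their denominators divide $\det(\xi_1,\ldots,\xi_r)$, which is at most $H^{O(1)}$. By \eqref{eq:tail},
$$\tau^{-g_j}L_j(t,\bfx)=\sum_ay_a\tau^{\mu_a}\bigl(\ell_j(\xi_a)+\epsilon_{ja}\bigr),\qquad|\epsilon_{ja}|\leq H^{O(1)}\tau^{-1/q}.$$
The left side is at most $\tau^{1/(4q)}$. The matrix $(\ell_j(\xi_a))$ has an $r\times r$ minor of absolute value at least $H^{-O(1)}$. For large $C$, this remains true after adding the $\epsilon_{ja}$. Cramer's rule gives
$$|y_a|\tau^{\mu_a}\leq H^{O(1)}\tau^{1/(4q)}.$$
So if $y_a\neq0$, then $\mu_a<1/q$, which means $\mu_a\leq0$.

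Put $\bfb=\sum y_a\xi_a$. Then $\bfb(t)=\bfx$ and $\deg L_j(\bfb)\leq g_j$ for every $j$. By \eqref{eq:balanced}, the polynomial $F(T,\bfb)$ has degree at most $0$. So it is the nonzero constant $F(t,\bfx)$, and $\deg L_j(\bfb)=g_j$ for every $j$.

\textbf{Step 4: the size of the lift.} Suppose $\mu_a<0$ for some $a$. For every $z\in\Z$, the series $L_j(\bfb+z\xi_a)$ and $L_j(\bfb)$ have the same leading term. Hence the polynomial $F(T,\bfb+z\xi_a)$ is again the constant $F(t,\bfx)$. The infinitely many integer vectors $\bfx+z\xi_a(t)$ then contradict Lemma~\ref{lem:bound}.

Thus $\mu_a=0$ whenever $y_a\neq0$, and $\ell(\bfb)=\sum y_a\ell(\xi_a)$. The entries of $\ell(\bfb)$ are nonzero rational numbers with denominators at most $H^{O(1)}$. Their product is $F(t,\bfx)$ times the leading coefficient of $V$. So each of them is at most $H^{O(1)}$. Since the $\ell(\xi_a)$ are independent, Cramer's rule gives $|y_a|\leq H^{O(1)}$. This finishes the proof.
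\end{proof}

\section{The orders of Ankeny, Brauer and Chowla}\label{sec:ABC}
In this section $a_1,\ldots,a_{n-1}$ are distinct integers, $k$ is a field of characteristic $0$, and $d\in k^*$. Put
$$B(X)=\prod_{j=1}^{n-1}(X-a_j),\qquad f(T,X)=(X-T)B(X)-d.$$
Hensel's lemma, applied to $f/T$, gives roots $\theta_j\in k((1/T))$ with $\deg(\theta_j-a_j)=-1$ for $j<n$. The remaining root $\theta_n$ then also lies in $k((1/T))$, and $\theta_n-T$ has leading term $dT^{1-n}$. The substitution $T=X-d/B(X)$ identifies $k[T,X]/(f)$ with $k[X,1/B]$. So the units of this ring are the elements $\kappa\prod_j(X-a_j)^{e_j}$ with $\kappa\in k^*$ and $e_j\in\Z$.

\subsection{Proof of Theorem~\ref{thm:Thue}}
\begin{lemma}\label{lem:functional}
Let $x,y\in k[T]$ be such that $\eta=x-yX$ is a unit of $k[T,X]/(f)$. Then one of the following holds:
\begin{itemize}
\item[(a)] $\eta$ is a constant multiple of $1$, of $X-T$, or of some $X-a_j$.
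\item[(b)] There are $s\geq1$ and $i<n$ such that $(a_j-a_i)^{ns}=(-d)^s$ for all $j<n$ with $j\neq i$.
\end{itemize}
\end{lemma}
\begin{proof}
The norm $(x-Ty)\prod_j(x-a_jy)-dy^n$ of $\eta$ lies in $k^*$. If $y=0$ we get (a). If $y\in k^*$, the product $(x-Ty)\prod_j(x-a_jy)$ is constant. Its factors are not all constant, so one of them is zero, and we get (a) again.

Now let $s=\deg y\geq1$, and let $y_0$ be the leading coefficient of $y$. Put $\eta_j=x-y\theta_j$. The degrees of the $\eta_j$ add up to $0$, and their differences have degree at least $s$. So exactly one index $i$ has $\deg\eta_i<s$. For $j\neq i$, the series $\eta_j$ and $y(\theta_i-\theta_j)$ have the same leading term. Writing $\eta$ as a constant times $\prod(X-a_j)^{e_j}$, we have $\deg\eta_j=-e_j$ for $j<n$ and $\deg\eta_n=\sum e_j$.

\textbf{Case 1:} $i<n$. Then $e_j=-s$ for $j\neq i$, and $\sum e_j=s+1$. Using $1/B=(X-T)/d$, we get $\eta=\kappa(X-a_i)^{ns+1}(X-T)^s$ with $\kappa\in k^*$. The leading coefficients at $\theta_j$ and at $\theta_n$ give
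$$\kappa(-1)^s(a_j-a_i)^{ns+1}=y_0(a_i-a_j),\qquad\kappa d^s=-y_0.$$
This is (b).

\textbf{Case 2:} $i=n$. Then every $e_j$ equals $-s-1$, so $\eta=\kappa(X-T)^{s+1}$. The leading coefficient of $\eta_1$ gives $-y_0=\kappa(-1)^s$. That of $(\eta_1-\eta_2)/(\theta_1-\theta_2)=-y$ gives $-y_0=\kappa(s+1)(-1)^s$. This is impossible for $s\geq1$.
\end{proof}

We can now prove Theorem~\ref{thm:Thue}. For $d=\pm1$, the pencil $\Z[T,X]/(f)$ is split of type $(n,O(1),A^{O(1)})$, with constants depending only on $n$. By case (II) of Proposition~\ref{prop:lift}, an integer solution of $0<|F_t(x,y)|\leq A$ is the value at $t$ of a pair $x,y\in\Q[T]$ for which $x-yX$ is a unit. Alternative (b) of Lemma~\ref{lem:functional} would give $|a_j-a_i|=1$ for all $j\neq i$. Then $n\leq4$ and the $a_j$ are consecutive, which is excluded. So (a) holds, and this is the first assertion. The value of $F_t$ is then $x^n$ if $y=0$ and $-dy^n$ otherwise, which gives the second assertion.

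\subsection{An indecomposability lemma}
\begin{lemma}\label{lem:indec}
If $n\geq5$ and $d\in\C^*$, then the rational function $X-d/B(X)$ is indecomposable over $\C$.
\end{lemma}
\begin{proof}
Suppose that it equals $g\circ h$, with $\deg g=m\geq2$ and $\deg h=l\geq2$. All its poles, including $\infty$, are simple. We may therefore assume that $h=P/Q$ with $P$ and $Q$ coprime and monic of degrees $l$ and $l-1$. Then $g(Y)=Y+O(1)$ at infinity, $g$ has simple finite poles $z_1,\ldots,z_{m-1}$, and
$$B=Q\prod_{j=1}^{m-1}(P-z_jQ).$$
Translating $h$, which does not change $Q$, we may assume $z_1=0$. Then $P$ and $Q$ have distinct integer roots.

The residue of $g\circ h$ at a root $a$ of $B$ is $-d/B'(a)$. At a root of $P$, it is also a fixed multiple of $Q(a)/P'(a)$, while $B'(a)$ is a fixed multiple of $P'(a)Q(a)^{m-1}$. So $Q(a)^m$ is the same at all roots of $P$. At a root of $Q$, the residue is $P(a)/Q'(a)$ and $B'(a)=Q'(a)P(a)^{m-1}$, so $P(a)^m=-d$. The numbers $P(a)$ and $Q(a)$ are rational. Hence there are $r,r'\in\Q^*$ with
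\begin{equation}\label{eq:squares}
Q^2\equiv r\pmod P,\qquad P^2\equiv r'\pmod Q.
\end{equation}

\textbf{Case 1:} $l=2$. By \eqref{eq:squares}, the two roots of $P$ are symmetric about the root of $Q$. The same argument applies to each $P-z_jQ$. But the sum of the roots of $P-z_jQ$ determines $z_j$. So $m=2$ and $n=4$, a contradiction.

\textbf{Case 2:} $l\geq3$. By \eqref{eq:squares}, $PQ$ divides $rP^2+r'Q^2-rr'$. So there are $u\in\Q$ and $v\in\Q^*$ such that
\begin{equation}\label{eq:Pell}
P^2-(X-u)PQ+vQ^2\quad\text{is constant}.
\end{equation}
Define $\tilde Q$ by $P=(X-u)Q-v\tilde Q$. Then $P\tilde Q-Q^2$ is constant, so $\tilde Q$ is monic of degree $l-2$. Moreover the pair $(Q,\tilde Q)$ again satisfies \eqref{eq:Pell}. Descending in this way, we reach a monic pair of degrees $1$ and $0$, which must be $(X-u,1)$. Thus $P=P_l$ and $Q=P_{l-1}$, where
$$P_0=1,\qquad P_1=X-u,\qquad P_{j+1}=(X-u)P_j-vP_{j-1}.$$
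These are rescaled Chebyshev polynomials, and $u+2\sqrt v\cos(\pi/(j+1))$ is a root of $P_j$. So $\sqrt v\cos(\pi/l)$ and $\sqrt v\cos(\pi/(l+1))$ are nonzero rational numbers. Squaring shows that $\cos(2\pi/l)$ and $\cos(2\pi/(l+1))$ are rational, which forces $l=3$. Then the ratio of the two rational numbers is $\sqrt2$, a contradiction.
\end{proof}

\subsection{Generators for generic $d$}
Put $\gamma_0=X$, $\gamma_j=(X-T)B/(X-a_j)$ for $0<j<n$, and $\gamma_n=B$. Modulo $f$ we have $\gamma_j=d/(X-a_j)$ and $\gamma_n=d/(X-T)$. Call an element of $k[T,X]/(f)$ \emph{standard} if it lies in $k\gamma_j+k[T]$ for some $0\leq j\leq n$.

\begin{proposition}\label{prop:generic}
Let $n\geq5$ and let $B$ be indecomposable. Let $d$ be an indeterminate and $k=\C(d)$. Then every generator of $\bar k[T,X]/(f)$ over $\bar k[T]$ is standard.
\end{proposition}
\begin{proof}
After subtracting an element of $\bar k[T]$, we represent the generator by $b\in X\bar k[T,X]$ of degree less than $n$ in $X$. Put
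$$u_{ij}=\frac{b(\theta_i)-b(\theta_j)}{\theta_i-\theta_j}.$$
These elements are integral over $\bar k[T]$, and $J=\prod_{i<j}u_{ij}$ lies in $\bar k^*$ because $b$ is a generator. So they are units.

\textbf{Step 1: the Galois group.} The critical points of $X-d/B$ are the $2n-2$ roots of $B^2+dB'$. As Puiseux series in $d$, they begin with $a_j\pm(-d/B'(a_j))^{1/2}$. The critical values begin with $a_j\pm2(-d/B'(a_j))^{1/2}$, so they are distinct. Hence the Galois group of $f$ over $\bar k(T)$ is transitive and generated by transpositions. It is therefore $S_n$, and so is the group over $k(T)$.

\textbf{Step 2: descent to $k$.} Scale $b$ so that one of its coefficients is $1$. Let $b'$ be a conjugate of $b$ under $\Gal(\bar k/k)$, with corresponding units $u_{ij}'$. The $\theta_i$ have coefficients in $k$, so $\deg u_{ij}'=\deg u_{ij}$. The quotients $u_{ij}'/u_{ij}$ are integral over $\bar k[T]$, have degree $0$, and are permuted transitively by $S_n$. Their symmetric functions are therefore constant, so they all equal one element of $\bar k$. Thus $b'$ is a constant multiple of $b$, and $b'=b$.

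Rescaling again, we may assume that $b\in\C[d,T,X]$ and that no $d-d_0$ with $d_0\in\C$ divides $b$. Then $J\in\C[d]$. Suppose $J(d_0)=0$ with $d_0\neq0$. Put $T=X-d_0/B$. The specialization of $b$ at $d_0$ generates a field strictly between $\C(T)$ and $\C(X)$. By L\"uroth's theorem this contradicts Lemma~\ref{lem:indec}. So $J$ is a constant times a power of $d$.

\textbf{Step 3: the shape of $u_{12}$.} Write $x=\theta_1$, $y=\theta_2$ and $D=(B(x)-B(y))/(x-y)$. From $f(T,x)=f(T,y)=0$ we get
\begin{equation}\label{eq:plane}
T=y+\frac{B(x)}D,\qquad d=-\frac{B(x)B(y)}D.
\end{equation}
In particular $x$ and $y$ are algebraically independent over $\C$. The ring obtained from $\C[x,y]$ by inverting $B(x)B(y)D$ is integrally closed and contains $T$ and $d^{\pm1}$. By Step 2, both $u_{12}$ and its inverse are integral over $\C[T,d^{\pm1}]$. So $u_{12}$ is a unit of that ring.

The polynomial $D$ is squarefree, and each of its irreducible factors $D_\iota$ involves both variables. Therefore
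\begin{equation}\label{eq:shape}
u_{12}=\kappa\prod_j(x-a_j)^{p_j}(y-a_j)^{q_j}\prod_\iota D_\iota^{r_\iota}
\end{equation}
with $\kappa\in\C^*$ and integer exponents. Interchanging $x$ and $y$ fixes $T$, $d$ and $u_{12}$, so $p_j=q_j$.

\textbf{Step 4: the $r_\iota$ are equal.} Let $\nu$ be the valuation of $\C(d,T)$ given by minus the total degree. Its residue field is $\C(z)$, where $z$ is the residue of $-d/T$. Let $\nu_\iota$ be the order of vanishing along $D_\iota=0$. By \eqref{eq:plane}, we have $\nu_\iota(T)=\nu_\iota(d)=-1$, and $-d/T$ has the transcendental residue $B(y)$. So $\nu_\iota$ extends $\nu$.

Fix an extension $\tilde\nu$ of $\nu$ to the splitting field of $f$ over $\C(d,T)$. The polynomial $-f/T$ reduces to $B(X)-z$. Hence exactly $n-1$ roots of $f$ are $\tilde\nu$-integral. They form a set $\mathcal Z$ which reduces bijectively onto the roots of $B(X)-z$. The decomposition group of $\tilde\nu$ maps onto the Galois group of the residue extension, so it acts on $\mathcal Z$ as the monodromy group of $B$. This action is primitive, because $B$ is indecomposable.

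For each real $\varrho$, the condition $\tilde\nu(b(\theta)-b(\theta'))>\varrho$ defines an invariant equivalence relation on $\mathcal Z$. By primitivity, $\tilde\nu(b(\theta)-b(\theta'))$ takes a single value $r$ on pairs of distinct elements of $\mathcal Z$. For such pairs we also have $\tilde\nu(\theta-\theta')=0$. Now each $\nu_\iota$ is the restriction of $\tilde\nu\circ\pi$ for some $\pi\in S_n$, and then $\pi(x),\pi(y)\in\mathcal Z$. So $r_\iota=\tilde\nu(\pi(u_{12}))=r$.

\textbf{Step 5: conclusion.} By Step 4 and \eqref{eq:plane}, the last product in \eqref{eq:shape} is a constant times $(B(x)B(y)/d)^r$. Applying $S_n$, we find $\kappa'\in k^*$ and a unit $\eta$ of $k[T,X]/(f)$ such that
\begin{equation}\label{eq:Mobius}
b(\theta_i)-b(\theta_j)=\kappa'\,\frac{\theta_i-\theta_j}{\eta(\theta_i)\eta(\theta_j)}\qquad\text{for all }i,j.
\end{equation}
Summing \eqref{eq:Mobius} around a triangle gives
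$$(\theta_i-\theta_j)\eta(\theta_l)+(\theta_j-\theta_l)\eta(\theta_i)+(\theta_l-\theta_i)\eta(\theta_j)=0.$$
So the $n$ points $(\theta_i,\eta(\theta_i))$ are collinear, and the polynomial of degree less than $n$ in $X$ that represents $\eta$ has degree at most $1$. Alternative (b) of Lemma~\ref{lem:functional} is impossible, since $d$ is transcendental. Hence $\eta$ is a constant multiple of $1$, $X-a_j$ or $X-T$. For the corresponding $\gamma_j$, \eqref{eq:Mobius} shows that $b-\kappa''\gamma_j$ takes the same value at all the $\theta_i$ for some $\kappa''\in k$. So $b$ is standard.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ABC}}
The pencil defined by $(X-T)\prod_j(X-\lambda a_j)-d$ is split of type $(n,O(1),(A|\lambda d|)^{O(1)})$. If $c_3$ is large, Theorem~\ref{thm:main} applies to it, with a degree bound $c_1$ depending only on $n$. Replacing $(T,X)$ by $(\lambda T,\lambda X)$ and dividing by $\lambda^n$ turns the defining polynomial into $(X-T)B(X)-d_0$, where $d_0=d/\lambda^n$. This preserves degrees in $T$ and standard elements.

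Consider the following statement about $(a_1,\ldots,a_{n-1},d')$: the algebra defined by $(X-T)B-d'$ has a nonstandard generator whose coordinates have degree at most $c_1$ in $T$. By elimination of quantifiers, over all algebraically closed fields of characteristic $0$ it is equivalent to one Boolean combination of finitely many equations $G(a_1,\ldots,a_{n-1},d')=0$. The polynomials $G$ have integer coefficients and depend only on $n$.

Substitute our integers $a_j$. By Proposition~\ref{prop:generic}, the statement is false for transcendental $d'$. So it can hold at $d_0$ only if $d_0$ is a root of one of the resulting nonzero polynomials in $d'$. These have integer coefficients at most $A^{O(1)}$, so this would give $|d|\leq A^{O(1)}$ and $|\lambda|^n\leq A^{O(1)}$. That is excluded for large $c_3$. Hence the generators supplied by Theorem~\ref{thm:main} are standard.

It follows that every generator of $\Z[\alpha]$ has the form $\kappa\alpha+\kappa'$ or $\kappa d/(\alpha-a)+\kappa'$, where $\kappa,\kappa'\in\Q$ and $a$ belongs to $\mathcal A=\{\lambda a_1,\ldots,\lambda a_{n-1},t\}$. The element
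\begin{equation}\label{eq:monic}
\frac d{\alpha-a}=\prod_{a'\in\mathcal A\setminus\{a\}}(\alpha-a')
\end{equation}
is a monic polynomial of degree $n-1$ in $\alpha$. So $\kappa,\kappa'\in\Z$ in both cases, and then $\kappa=\pm1$.

Since $\alpha-a$ has norm $\pm d$, formula \eqref{eq:index} shows that the element \eqref{eq:monic} has index $|d|^{(n-1)(n-2)/2}$. It is therefore a generator exactly when $d=\pm1$. Finally, the $n$ elements \eqref{eq:monic} have different coefficients of $\alpha^{n-2}$. So they are inequivalent to each other, and clearly also to $\alpha$. This proves Theorem~\ref{thm:ABC}.

\begin{remark}\label{rem:decomposable}
Let $d=\pm1$, and suppose that $\prod_j(X-\lambda a_j)=g\circ h$ with $\deg g,\deg h\geq2$. We may take $g$ and $h$ monic in $\Z[X]$. The ring $\Z[h(\alpha)]$ contains the generator $g(h(\alpha))=d/(\alpha-t)$, so $h(\alpha)$ is a generator. Since $2\leq\deg h\leq n-2$, it is not equivalent to any of those listed in Theorem~\ref{thm:ABC}(a).
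\end{remark}

\section{Final remarks and further questions}\label{sec:last}
\subsection{Effectiveness}
The proofs use neither linear forms in logarithms nor the Subspace Theorem, and every constant can be computed from them. We have not tried to make the constants small. In particular, Section~\ref{sec:unit} passes to a polynomial of degree $n!$, so the thresholds are not suited to numerical work as they stand.

\subsection{Pencils that are not split}
Theorem~\ref{thm:main} needs some hypothesis at infinity. The index form of $\Z[T,X]/(X^3-T)$ is $\pm(x_1^3-Tx_2^3)$. Comparing degrees shows that every generator over $\Q[T]$ has $x_2=0$. Yet $(x_1,x_2)=(m,1)$ gives a generator for each $t=m^3-1$. This pencil is ramified at infinity.

\begin{question}
Let $R$ be a pencil with $n$ distinct homomorphisms to $\bar\Q((1/T))$. Is every generator of $R_t$, for large $|t|$, equivalent to one whose coordinates are bounded by a fixed power of $|t|$?
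\end{question}

Our argument does not answer this. Branches that are conjugate over $\Q((1/T))$ would have to carry the same weights in \eqref{eq:degree}.

\subsection{Small values of $\lambda$}
In Theorem~\ref{thm:ABC}, the lower bound on $|\lambda d|$ is used only to solve the problem over $\Q[T]$. For $\lambda=1$ and $d=\pm1$, Theorem~\ref{thm:main} still reduces each family to a finite computation, but we do not have a uniform answer.

\begin{question}
For all sufficiently large $n$, does Theorem~\ref{thm:ABC}(a) hold with $\lambda=1$, provided that $|t|$ is large in terms of the $a_i$?
\end{question}

\end{document}
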